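\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,hyperref}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\RC}{\operatorname{RC}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\inner}[2]{\langle #1, #2 \rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{prob}[thm]{Open Problem}
\numberwithin{equation}{section}

\begin{document}
\title[Rigged configurations and MV cycles]{Rigged configurations, rational curves, and Mirkovi\'c--Vilonen cycles}
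\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that rigged configurations are tropicalized rational curves in a flag variety: string lengths come from the poles of a curve and riggings from its residues. In every finite type, this gives a direct description of both directions of the crystal isomorphism between rigged configurations and Mirkovi\'c--Vilonen cycles. In particular, the partitions of a rigged configuration are the Newton polygons of a general point of its cycle with respect to the PBW filtrations of the fundamental representations.
\end{abstract}

\maketitle

\section{Introduction}

Kashiwara's crystal $B(\infty)$ \cite{K91} has realizations of two kinds. The combinatorial ones are made for computation, and the geometric ones explain where the combinatorics comes from. Among the latter is the set of Mirkovi\'c--Vilonen (MV) cycles in the affine Grassmannian \cite{BFG06,BrG01,MV07}. Many familiar coordinates on $B(\infty)$ are known to be orders of poles at a general point of an MV cycle. Kamnitzer showed this for Berenstein--Zelevinsky data \cite{Kam10}, and Baumann and Gaussent obtained a similar description of string data \cite{BG08}.

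\emph{Rigged configurations} have a different origin. They were introduced to label solutions of the Bethe equations \cite{KKR86}, and Schilling equipped them with Kashiwara operators \cite{S06}. Salisbury and Scrimshaw then found that they give a model $\RC(\infty)$ of $B(\infty)$ in every symmetrizable type \cite{SS15,SS17}. This model needs no reduced word or other auxiliary choice, so it attaches to each $b\in B(\infty)$ a canonical partition $\nu^{(a)}$ for every node $a$ of the Dynkin diagram, with a canonical integer on each row. However, these invariants are defined by running an algorithm along a path in the crystal graph, and the definition does not say what they measure.

Rigged configurations for $B(\infty)$ have been compared with tableaux in \cite{HL17,SS16}. In type $A$, rigged configurations are also known to be related to tropical geometry. Kuniba, Sakamoto, and Yamada expressed the rigged configuration bijection through ultradiscrete tau functions \cite{KSY07}, and Lam, Pylyavskyy, and Sakamoto proposed a tropical formula for the partitions attached to a tensor product of one-row crystals \cite{LPS18}.

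The purpose of this paper is to give a geometric meaning to both the partitions and the riggings, uniformly in all finite types. A based rational curve in the flag variety of the dual group $G$ is determined by finitely many colored poles and their residues. When the curve is defined over $\CC((t))$, these have valuations, and we prove the following.
\begin{enumerate}
\item The action of a simple root subgroup on such curves tropicalizes to the Kashiwara operator on rigged configurations (Theorem~\ref{thm:lift} and Proposition~\ref{prop:action}). In terms of poles and residues, this holds for every generalized Cartan matrix.
\item Translate a general complex curve by a general point of the MV cycle of $b$. The valuations of the poles and residues of the result form the rigged configuration of $b$ (Theorem~\ref{thm:MVtoRC}).
\item Conversely, take a general curve with the valuations prescribed by the rigged configuration of $b$. Its value at one point lies on the MV cycle of $b$ and determines that cycle (Theorem~\ref{thm:RCtoMV}).
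\end{enumerate}
For the partitions, the curves can be eliminated from the answer. If $n$ represents a general point of the MV cycle and $v_a$ is the highest weight vector of the $a$th fundamental representation of $G$, then Theorem~\ref{thm:PBW} states that
\[
\nu^{(a)}_1+\cdots+\nu^{(a)}_k=\max\bigl\{-\val\inner{v_a^*}{nv} : v\in U_{\le k}(\mathfrak n^-)\,v_a\bigr\}.
\]
Thus rigged configurations record the position of MV cycles relative to the PBW filtration \cite{FFL11}. As applications, we determine which MV cycles lie in a split affine Springer fiber, obtain a necessary condition for one MV cycle to contain another, and find the largest possible number of rows of $\nu^{(a)}$.

Several ingredients are not new. Poles and residues are the standard coordinates on spaces of monopoles \cite{AH88,FKMM99}. The operation on them that we use resembles the reproduction procedure of Mukhin and Varchenko \cite{MuV04}. Lifting Kashiwara operators to birational maps is the idea behind the geometric crystals of Berenstein and Kazhdan \cite{BK00}.

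The paper is arranged as follows. Section~\ref{sec:background} recalls rigged configurations and MV cycles. In Section~\ref{sec:lift}, we lift the Kashiwara operators, and in Section~\ref{sec:curves}, we realize the lifts on the flag variety. The comparison with MV cycles is in Section~\ref{sec:MV}, and the applications are in Section~\ref{sec:applications}.

\medskip
{\bf Notational remark.} In Sections~\ref{sec:RC} and~\ref{sec:lift}, the generalized Cartan matrix is arbitrary. Everywhere else it is of finite type.

\section{Background}\label{sec:background}

Put $\OO=\CC[[t]]$ and $\KK=\CC((t))$. For $y\in\KK^\times$, we write $\val y$ for its valuation and $\bar y\in\CC^\times$ for its leading coefficient. The valuation of a vector is the least valuation of its coordinates.

\subsection{Rigged configurations}\label{sec:RC}

Let $\g$ be a Kac--Moody algebra with index set $I$, simple roots $\alpha_a$, simple coroots $h_a$, and Cartan matrix $A_{ab}=\inner{h_a}{\alpha_b}$. A \emph{rigged configuration} $(\nu,J)$ is a finite collection of \emph{strings}. Each string $s$ has a color in $I$, a length $\ell_s\in\ZZ_{>0}$, and a rigging $x_s\in\ZZ$. The lengths of the strings of color $a$ form the partition $\nu^{(a)}$. Set
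\[
\sigma_a=\sum_{b\in I}A_{ab}\,|\nu^{(b)}|.
\]

It is convenient to allow \emph{empty strings}, of length $0$ and rigging $0$. Adding them does not change the rigged configuration, and it lets us state the lowering operator without cases.

\begin{dfn}\label{def:f}
Fix $a\in I$, and suppose that an empty string of color $a$ is present. Let $x$ be the least rigging of color $a$, and let $\ell$ be the greatest length of a string of color $a$ with rigging $x$. To obtain $f_a(\nu,J)$, give one such string length $\ell+1$ and rigging $x-1$. Then, for each $b\in I$, subtract $A_{ba}$ from the rigging of every other string of color $b$ whose length exceeds $\ell$. We also set $\varphi_a(\nu,J)=-x-\sigma_a$.
\end{dfn}

This is the usual rule that keeps the colabels of the other strings fixed, for the vacancy numbers $p_i^{(a)}=-\sum_{b,j}A_{ab}\min(i,\nu_j^{(b)})$. Let $\RC(\infty)$ be the set generated from the empty rigged configuration by the operators $f_a$.

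\begin{thm}[\cite{SS15,SS17}]\label{thm:SS}
If $\g$ is symmetrizable, then $\RC(\infty)\cong B(\infty)$. Under this isomorphism, $f_a$ and $\varphi_a$ are as in Definition~{\upshape\ref{def:f}}, and $(\nu,J)$ has weight $-\sum_a|\nu^{(a)}|\alpha_a$.
\end{thm}

\subsection{MV cycles}

Now let $\g$ be of finite type. Let $G$ be the simply connected group of the dual type, with its split $\QQ$-structure. Thus $G$ has simple roots $h_a$ and simple coroots $\alpha_a$. Fix a Borel subgroup $B=TN$, the opposite unipotent subgroup $N^-$ with Lie algebra $\mathfrak n^-$, and simple root subgroups $\mathsf x_a(z)=\exp(zE_a)\in N$ and $\mathsf y_a(z)=\exp(zF_a)\in N^-$. Let $V_a$ be the $a$th fundamental representation of $G$, with highest weight vector $v_a$, and let $v_a^*$ be the linear form taking the coefficient of $v_a$.

Write $[g]$ for the class of $g\in G(\KK)$ in $\Gr=G(\KK)/G(\OO)$, and put $S=N(\KK)[1]$. An \emph{MV cycle} is an irreducible component of the closure of $S\cap N^-(\KK)[t^{-\beta}]$ for some $\beta\in\sum_a\ZZ_{\ge0}\alpha_a$. Its dimension is the height of $\beta$ \cite{MV07}. The MV cycles form a crystal isomorphic to $B(\infty)$ \cite{BFG06,BrG01}. Let $Z(\nu,J)$ denote the cycle which corresponds to $(\nu,J)\in\RC(\infty)$ under this isomorphism and that of Theorem~\ref{thm:SS}. We need two known results, the first of which we state with the roles of $N$ and $N^-$ exchanged.

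\begin{thm}[{\cite[Prop.~4.5]{BG08}}]\label{thm:BG}
Let $Z$ be an MV cycle and $j=\varphi_a(Z)$. Then $\mathsf x_a(t^j\OO)$ stabilizes $Z$, and $f_aZ$ is the closure of $\mathsf x_a(t^{j-1}\OO)\,Z$.
\end{thm}

\begin{thm}[{\cite[Thm.~3.1]{Kam10}}]\label{thm:Kam}
Consider the functions $[g]\mapsto\val(g^{-1}v)$ on $\Gr$, where $v$ runs over the extremal weight vectors of the $V_a$. Given an MV cycle $Z$, let $Z^\circ\subset\Gr$ be the set of points at which all these functions take the same values as at a general point of $Z$. Then $Z$ is the closure of $Z^\circ$.
\end{thm}

These values determine the MV polytope of $Z$. Suppose that $(\nu,J)$ is obtained from the empty rigged configuration by applying $f_{a_1},\dots,f_{a_r}$ in this order. Let $j_i+1$ be the value of $\varphi_{a_i}$ just before the $i$th step, and put
\begin{equation}\label{eq:word}
n(c)=\mathsf x_{a_r}(c_rt^{j_r})\cdots\mathsf x_{a_1}(c_1t^{j_1}),\qquad c\in\CC^r.
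\end{equation}
By Theorem~\ref{thm:BG}, the cycle $Z(\nu,J)$ is the closure of $\{[n(c)]:c\in\CC^r\}$. In particular, it is defined over $\QQ$. We call a point of it \emph{generic} if it lies on no proper closed subvariety defined over $\QQ$. Since $\dim Z(\nu,J)=r$, the generic points are the $[n(c)]$ with $c_1,\dots,c_r$ algebraically independent over $\QQ$.

\section{Lifting the Kashiwara operators}\label{sec:lift}

In this section, $A$ is any generalized Cartan matrix, and rigged configurations need not belong to $\RC(\infty)$.

\begin{dfn}
Let $m=(m_a)\in\ZZ_{\ge0}^I$. A \emph{pole datum} $X$ of degree $m$ over a field consists of pairs $(u_s,\rho_s)$ of nonzero elements, $m_a$ pairs of each color $a$, such that all the $u_s$ are distinct. We set
\[
Q_a(u)=\prod_{s\text{ of color }a}(u-u_s),\qquad
\chi_a(u)=\sum_{s\text{ of color }a}\frac{\rho_su_s}{u-u_s}.
\]
\end{dfn}

\begin{dfn}\label{def:E}
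For $a\in I$ and a scalar $z$, put $\Psi(u)=1+z\chi_a(u)$. Suppose that the monic polynomial $Q_a\Psi$ has simple nonzero roots in the field, none equal to a $u_s$ of another color. Define the pole datum $X'=\mathcal E_a(z)X$ as follows. Its pairs of color $a$ are determined by
\[
Q_a'=Q_a\Psi,\qquad \chi_a'=\chi_a/\Psi.
\]
Its pairs of color $b\ne a$ are $u_s'=u_s$ and $\rho_s'=\rho_s\Psi(u_s)^{-A_{ba}}$.
\end{dfn}

Primes will always refer to $X'$, and a dot will denote $d/du$. At a root $u'$ of $Q_a'$ we have $z\chi_a(u')=-1$, provided $z\neq0$. Hence the corresponding pair $(u',\rho')$ satisfies
\begin{equation}\label{eq:newrho}
\rho'=-\frac{1}{z\,u'\,\dot\Psi(u')}.
\end{equation}

\begin{lemma}\label{lemma:volume}
For fixed $z$, the map $\mathcal E_a(z)$ preserves the form $\bigwedge_s du_s\wedge d\log\rho_s$ up to sign.
\end{lemma}

\begin{proof}
The new pairs of color $a$ depend only on the old pairs of color $a$. In the other colors, $u_s$ is fixed and $\log\rho_s$ is translated by a function of $u_s$ and of the pairs of color $a$. So it is enough to consider color $a$.

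The polynomial $R=Q_a\chi_a$ has degree less than $m_a$, and $R(u_s)=\rho_su_s\dot Q_a(u_s)$. Write $dQ_a$ and $dR$ for the standard volume forms on the coefficients. The map from roots to coefficients of $Q_a$, and the map from coefficients to values of $R$, both have the Vandermonde determinant as Jacobian, up to sign. Therefore
\[
\bigwedge_s du_s\wedge d\log\rho_s=\bigwedge_s du_s\wedge d\log R(u_s)=\pm\frac{dQ_a\wedge dR}{\prod_sR(u_s)}.
\]
The map $\mathcal E_a(z)$ sends $(Q_a,R)$ to $(Q_a+zR,R)$. It preserves the numerator, and it preserves the denominator, which is the resultant of $Q_a$ and $R$.
\end{proof}

\begin{dfn}\label{def:lift}
Let $(\nu,J)$ be a rigged configuration, padded with empty strings so that it has $m_a$ strings of color $a$. A pole datum of degree $m$ over $\KK$ is a \emph{lift} of $(\nu,J)$ if its pairs can be matched with the strings, preserving colors, so that
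\[
\val u_s=-\ell_s,\qquad \val\rho_s=x_s+\sigma_a\qquad(s\text{ of color }a).
\]
The lift is \emph{generic} if the leading coefficients $\bar u_s,\bar\rho_s$ are algebraically independent over $\QQ$.
\end{dfn}

A lift determines the rigged configuration: the $u_s$ give the lengths, hence the $\sigma_a$, and then the $\rho_s$ give the riggings.

\begin{thm}\label{thm:lift}
Let $X$ be a generic lift of $(\nu,J)$ with at least one empty string of color $a$. Let $c\in\CC$ be transcendental over the field generated by the leading coefficients of $X$, and put $z=c\,t^{\varphi_a(\nu,J)-1}$. Then $X'=\mathcal E_a(z)X$ is defined over $\KK$ and is a generic lift of $f_a(\nu,J)$. Its leading coefficients are algebraic over the field generated by $c$ and those of $X$.
\end{thm}

\begin{proof}
Let $x$ and $\ell$ be as in Definition~\ref{def:f}, so that $\val z=-x-\sigma_a-1$. In the first three steps, all strings have color $a$ unless we say otherwise.

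\emph{Step 1: reduction at each scale.} Put $\pi_s=z\rho_s$. Then
\[
\Psi(u)=1+\sum_s\frac{\pi_su_s}{u-u_s},\qquad \val\pi_s=x_s-x-1.
\]
For an integer $i\ge0$, set $\epsilon_i=1$ if $i\le\ell$ and $\epsilon_i=0$ if $i>\ell$. By the choice of $x$ and $\ell$, the integer
\[
\delta_s=\epsilon_{\ell_s}+\val\pi_s
\]
is nonnegative. Call $s$ \emph{active} if $\delta_s=0$. Thus the active strings are those of length at most $\ell$ and rigging $x$, and those of length greater than $\ell$ and rigging $x+1$.

Substitute $u=t^{-i}v$. The leading term of $u_s/(u-u_s)$ is $-1$ if $\ell_s>i$, is $\bar u_s/(v-\bar u_s)$ if $\ell_s=i$, and is $t^{i-\ell_s}\bar u_s/v$ if $\ell_s<i$. Hence $t^{\epsilon_i}\Psi(t^{-i}v)$ reduces modulo $t$ to
\[
\Psi_i(v)=C_i+\frac{D_i}{v}+\sum_{\substack{s\text{ active}\\ \ell_s=i}}\frac{\bar\pi_s\bar u_s}{v-\bar u_s}.
\]
Here, with all sums taken over active strings,
\[
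C_i=\begin{cases}-\sum_{i<\ell_s\le\ell}\bar\pi_s&\text{if }i\le\ell,\\[2pt]
1-\sum_{\ell_s>i}\bar\pi_s&\text{if }i>\ell,\end{cases}
\qquad
D_i=\begin{cases}\sum_{\ell_s=\ell}\bar\pi_s\bar u_s&\text{if }i=\ell+1,\\[2pt] 0&\text{otherwise.}\end{cases}
\]
This reduction commutes with differentiation in $v$. It also commutes with evaluation at any $v\in\OO^\times$ whose residue differs from the $\bar u_s$ with $\ell_s=i$.

\emph{Step 2: the new lengths.} Let $n_i$ be the number of active strings of length $i$, so $n_\ell\ge1$. By genericity, $D_{\ell+1}\ne0$, and $C_i=0$ only for $i=\ell$. Moreover, the residues of $\Psi_i$ are algebraically independent over the field generated by $C_i$ and the $\bar u_s$ of all colors. By partial fractions, the numerator of $\Psi_i$ is therefore $C_i$ times its denominator plus a generic polynomial of smaller degree. So the zeros of $\Psi_i$ in $\CC$ are simple, nonzero, and different from the $\bar u_s$ of all colors. Their number is
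\[
n_\ell-1\ \text{ if }i=\ell,\qquad n_{\ell+1}+1\ \text{ if }i=\ell+1,\qquad n_i\ \text{ otherwise.}
\]
After rescaling, $Q_a'(t^{-i}v)$ reduces to a power of $v$ times $\Psi_i(v)\prod_{\ell_s=i}(v-\bar u_s)$. The nonzero roots of this polynomial are simple. They are the zeros of $\Psi_i$ and the $\bar u_s$ for inactive $s$ of length $i$. By Hensel's lemma, each lifts to a root of $Q_a'$ in $\KK$ of valuation $-i$. Summing over $i$, we have found all $m_a$ roots. Thus $X'$ is defined, and its lengths are those of $X$ with one $\ell$ replaced by $\ell+1$. In particular, $\sigma_b'=\sigma_b+A_{ba}$ for all $b$.

\emph{Step 3: the new riggings of color $a$.} Suppose that the root $u'$ comes from a zero of $\Psi_i$. That zero is simple, so $u'\dot\Psi(u')$ has valuation $-\epsilon_i$. By~\eqref{eq:newrho},
\[
\val\rho'=x+\sigma_a+1+\epsilon_i=(x-1+\epsilon_i)+\sigma_a'.
\]
The new rigging is thus $x$ for $i\le\ell$ and $x-1$ for $i>\ell$. This is what Definition~\ref{def:f} prescribes for the active strings, including the one that is lengthened.

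Now suppose that $u'$ comes from an inactive string $s$ of length $i$. Write
\[
t^{\epsilon_i}\Psi(u)=\frac{t^{\epsilon_i}\pi_su_s}{u-u_s}+H(u).
\]
Then $H(u')$ is a unit with residue $\Psi_i(\bar u_s)$, and $u'\dot H(u')\in\OO$. Using $\Psi(u')=0$, we find
\[
t^{\epsilon_i}u'\dot\Psi(u')=-\frac{u'}{u_s}\cdot\frac{H(u')^2}{t^{\epsilon_i}\pi_s}+u'\dot H(u').
\]
The first term dominates because $\delta_s>0$. By~\eqref{eq:newrho}, $\rho'$ has the same leading term as $t^{2\epsilon_i}\rho_s/\Psi_i(\bar u_s)^2$. The new rigging is $x_s-2(1-\epsilon_i)$, as required.

\emph{Step 4: the other colors.} Let $s$ have color $b\ne a$ and length $i$. By Steps 1 and 2, the leading term of $\Psi(u_s)$ is $t^{-\epsilon_i}\Psi_i(\bar u_s)$. Hence $\val\rho_s'=\val\rho_s+A_{ba}\epsilon_i$, and the new rigging is $x_s-A_{ba}(1-\epsilon_i)$.

We conclude that $X'$ is a lift of $f_a(\nu,J)$. The formulas above also prove the last assertion of the theorem.

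\emph{Step 5: genericity.} Let $y_1,\dots,y_M$ be all the coordinates $u_s,\rho_s$ of $X$, and let $y_1',\dots,y_M'$ be those of $X'$. Choose derivations $\partial_1,\dots,\partial_M$ of $\CC$ with $\partial_ic=0$ and $\det(\partial_i\bar y_j)\ne0$, and extend them to $\KK$ coefficientwise. For $y\in\KK^\times$, the element $\partial_iy/y$ lies in $\OO$ and has residue $\partial_i\bar y/\bar y$. Since $\partial_iz=0$, Lemma~\ref{lemma:volume} gives
\[
\det\bigl(\partial_iy_j'/y_j'\bigr)=\pm\frac{\prod_su_s}{\prod_su_s'}\,\det\bigl(\partial_iy_j/y_j\bigr).
\]
By Step 2, the right side has valuation $1$. A square matrix over $\OO$ whose determinant has valuation $1$ has corank $1$ modulo $t$. So the $\bar y_j'$ have transcendence degree at least $M-1$ over $\QQ(c)$.

It remains to show that $c$ lies in the field generated by the $\bar y_j'$. The element $\Psi(0)=Q_a'(0)/Q_a(0)$ has valuation $-1$. Hence
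\[
-\sum_{s\text{ of color }a}z\rho_s'=z\chi_a'(0)=1-\Psi(0)^{-1}\equiv1\pmod t.
\]
All new riggings of color $a$ are at least $x-1$, so each $z\rho_s'$ lies in $\OO$. It follows that $-1/c$ is a sum of some of the $\bar\rho_s'$. Thus the $\bar y_j'$ generate a field of transcendence degree $M$ over $\QQ$.
\end{proof}

\begin{ex}
In type $A_1$ with $m=1$, start from $(u_1,\rho_1)\in(\CC^\times)^2$, which lifts the empty rigged configuration. Here $z=c/t$, and $X'$ is the pair $\bigl(u_1(1-z\rho_1),\ \rho_1/(1-z\rho_1)\bigr)$. Its valuations are $-1$ and $1$. Since $\sigma'=2$, it lifts the string of length $1$ and rigging $-1$.
\end{ex}

\begin{remark}
The change of riggings in Definition~\ref{def:f} does not depend on a multiplicity array. So Theorem~\ref{thm:lift} also lifts the operators of \cite{S06} whenever they are nonzero.
\end{remark}

\section{Pole data as rational curves}\label{sec:curves}

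We return to finite type. The next lemma is a form of the coordinates of \cite{FKMM99}, and we include its short proof.

\begin{lemma}\label{lemma:curve}
Let $X$ be a pole datum over a field $F$ of characteristic $0$. There is a unique $g_X\in N^-(F(u))$ such that
\begin{enumerate}
\item $g_X$ is regular on $\PP^1$ away from the $u_s$, and $g_X(\infty)=1$;
\item for $s$ of color $a$, we have $g_X(u)=k_s(u)\,\mathsf y_a\bigl(\rho_su_s/(u-u_s)\bigr)$ with $k_s$ regular at $u_s$.
\end{enumerate}
It depends rationally on $X$, over $\QQ$.
\end{lemma}

\begin{proof}
If $g_1$ and $g_2$ are two solutions, then $g_1g_2^{-1}$ is regular on $\PP^1$, so it equals $1$. For existence, let $N^-=N_1\supset N_2\supset\cdots$ be the lower central series. Suppose that $g$ satisfies (1), and satisfies (2) modulo $N_j$. Modulo $N_{j+1}$, the failure of (2) at $u_s$ is a principal part with values in the central vector group $N_j/N_{j+1}$. The sum of these principal parts vanishes at $\infty$ and has no other poles. Dividing $g$ by a lift of this sum gives a solution modulo $N_{j+1}$. Each step is rational over $\QQ$.
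\end{proof}

Let $\Gamma_X\colon\PP^1\to G/B$ be the curve $u\mapsto g_X(u)B$. By Lemma~\ref{lemma:curve},
\[
\Phi_{a,X}(u)=Q_a(u)\,g_X(u)v_a
\]
is a $V_a$-valued polynomial without zeros, with leading term $u^{m_a}v_a$. So $\Gamma_X$ has degree $m$. The homomorphism $N^-\to\mathbf G_a$ which takes $\mathsf y_a(z)$ to $z$ and kills the other $\mathsf y_b$ sends $g_X$ to $\chi_a$, as one sees by comparing principal parts. Therefore
\begin{equation}\label{eq:recover}
Q_a=\inner{v_a^*}{\Phi_{a,X}},\qquad Q_a\chi_a=\inner{v_a^*}{E_a\Phi_{a,X}},
\end{equation}
and $\Gamma_X$ determines $X$ up to reordering.

\begin{prop}\label{prop:action}
If $X'=\mathcal E_a(z)X$ is defined, then $\Gamma_{X'}=\mathsf x_a(z)\Gamma_X$ and $\Phi_{b,X'}=\mathsf x_a(z)\Phi_{b,X}$ for all $b\in I$.
\end{prop}

\begin{proof}
Regard $\alpha_a$ as a cocharacter of $T$, and put $\tau=\alpha_a(\Psi)\,\mathsf x_a(z/\Psi)\in B(F(u))$. A computation in $\mathrm{SL}_2$ gives $\mathsf x_a(z)\mathsf y_a(\chi_a)=\mathsf y_a(\chi_a')\,\tau$. We claim that
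\[
g'=\mathsf x_a(z)\,g_X\,\tau^{-1}
\]
is equal to $g_{X'}$. This suffices, because $\tau v_a=\Psi v_a$ and $\tau v_b=v_b$ for $b\ne a$.

Write $g_X=k\,\mathsf y_a(\chi_a)$. Then $k$ takes values in the unipotent radical of the opposite minimal parabolic subgroup attached to $a$, which $\mathsf x_a(z)$ normalizes. Also $k(\infty)=1$, and $k$ is regular away from the $u_s$ of colors other than $a$. Hence
\[
g'=\bigl(\mathsf x_a(z)\,k\,\mathsf x_a(-z)\bigr)\,\mathsf y_a(\chi_a')
\]
lies in $N^-(F(u))$ and satisfies the conditions of Lemma~\ref{lemma:curve} for $X'$ away from those points.

Let $s$ have color $b\ne a$. Then $\tau$ is regular at $u_s$. Since $\mathsf x_a$ commutes with $\mathsf y_b$, we have
\[
g'=\bigl(\mathsf x_a(z)\,k_s\,\tau^{-1}\bigr)\,\mathsf y_b\Bigl(\Psi(u)^{-A_{ba}}\frac{\rho_su_s}{u-u_s}\Bigr).
\]
The first factor is regular at $u_s$, and the argument of $\mathsf y_b$ has principal part $\rho_s'u_s/(u-u_s)$. This proves the claim.
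\end{proof}

Let $\xi_X\in\mathfrak n^-$ be the coefficient of $u^{-1}$ in the expansion of $\log g_X$ at $\infty$. Call $m$ \emph{large} if the map $X\mapsto\xi_X$ on pole data of degree $m$ is dominant, and $\Gamma_X(0)$ lies in the open cell $Nw_0B/B$ for general $X$.

\begin{lemma}\label{lemma:large}
There are large degrees $m$ with all $m_a$ arbitrarily big.
\end{lemma}

\begin{proof}
The variety of maps $\PP^1\to G/B$ of degree $m$ sending $\infty$ to $B$ is irreducible of dimension $2\sum_am_a$ \cite{FKMM99,Tho98}. By dimension, the curves $\Gamma_X$ are dense in it. So we may check both conditions on the whole variety.

For general $\xi\in\mathfrak n^-$, the curve $u\mapsto\exp(\xi/u)B$ has some degree $d$ with positive entries, and it meets the open cell. For $j\ge2$, the curves $u\mapsto\exp\bigl((u^{-1}+u^{-j})\xi\bigr)B$ have degree $jd$ and give the first condition. Translating the parameter $u$ gives the second.
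\end{proof}

\section{Comparing $\RC(\infty)$ with MV cycles}\label{sec:MV}

Throughout this section, $(\nu,J)\in\RC(\infty)$, and $m$ satisfies $m_a>|\nu^{(a)}|$ for all $a$.

\subsection{From cycles to rigged configurations}

\begin{thm}\label{thm:MVtoRC}
Let $n\in N(\KK)$ represent a generic point of $Z(\nu,J)$. Let $X_0$ be a pole datum of degree $m$ over $\CC$ whose coordinates are algebraically independent over the field generated by the coefficients of $n$. Then $n\Gamma_{X_0}=\Gamma_X$ for a generic lift $X$ of $(\nu,J)$.

Explicitly, put $Q=\inner{v_a^*}{n\Phi_{a,X_0}}$ and $R=\inner{v_a^*}{E_an\Phi_{a,X_0}}$. The strings of color $a$ correspond to the roots $w$ of $Q$ of negative valuation. The string attached to $w$ has
\[
\text{length }-\val w\qquad\text{and}\qquad\text{rigging }\ \val\frac{R(w)}{w\,\dot Q(w)}-\sigma_a.
\]
\end{thm}

\begin{proof}
Let $F\subset\CC$ be the algebraic closure of the field generated by the coefficients of $n$. Write $n=n(c)k$ as in~\eqref{eq:word}, with $k\in N(\OO)$. The $c_i$ are algebraically independent over $\QQ$. They lie in $F$, because the point $[n]$ has transcendence degree $r$. Thus $k\in N(F[[t]])$, and so $k$ is a product of elements $\mathsf x_a(z)$ with $z\in F[[t]]$.

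Consider a pole datum whose coordinates are units of $\OO$ with residues algebraically independent over $F$. For $z\in F[[t]]$, the map $\mathcal E_a(z)$ reduces modulo $t$ to $\mathcal E_a(z(0))$. On unordered pole data, this is a birational map over $F$, with inverse $\mathcal E_a(-z(0))$. By Hensel's lemma, $\mathcal E_a(z)$ therefore produces another pole datum of the same kind. Proposition~\ref{prop:action} now gives $k\Gamma_{X_0}=\Gamma_{X_1}$, where $X_1$ is a lift of the empty rigged configuration whose leading coefficients are algebraically independent over $F$.

Apply the factors of $n(c)$ one at a time. An empty string of each color is always present, by the choice of $m$. By the last assertion of Theorem~\ref{thm:lift}, the leading coefficients before the $i$th step are algebraic over those of $X_1$ and $c_1,\dots,c_{i-1}$. So $c_i$ is transcendental over them, and Theorem~\ref{thm:lift} applies at every step. We end with a generic lift $X$ of $(\nu,J)$. By Proposition~\ref{prop:action}, it satisfies $\Gamma_X=n\Gamma_{X_0}$ and $\Phi_{a,X}=n\Phi_{a,X_0}$. The explicit formulas follow from~\eqref{eq:recover}.
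\end{proof}

Let $V_a^{\le k}=U_{\le k}(\mathfrak n^-)v_a$ be the span of the vectors obtained by applying at most $k$ elements of $\mathfrak n^-$ to $v_a$. These $B$-stable subspaces form the \emph{PBW filtration}. For $L=[n]\in S$, put
\[
\Pi_k^{(a)}(L)=\max\bigl\{-\val\inner{v_a^*}{nv}:v\in V_a^{\le k}\bigr\}.
\]
Since $V_a^{\le k}$ is $N$-stable, this does not depend on the choice of $n\in N(\KK)$. An upper bound on $\Pi_k^{(a)}$ is a closed condition on $S$, defined over $\QQ$.

\begin{thm}\label{thm:PBW}
For all $L$ in a dense open subset of $Z(\nu,J)$, all $a\in I$, and all $k\ge0$, we have
\[
\Pi_k^{(a)}(L)=\nu_1^{(a)}+\cdots+\nu_k^{(a)}.
\]
\end{thm}

\begin{proof}
It is enough to treat a generic point $L=[n]$. Take $m$ large, and take $X_0$ and $X$ as in Theorem~\ref{thm:MVtoRC}. Abbreviate the two sides of the formula by $\Pi_k$ and $\Sigma_k$. Write $\Phi_{a,X_0}=\sum_{j\ge0}\phi_ju^{m_a-j}$, where $\phi_j=0$ for $j>m_a$. Expanding $g_{X_0}$ at $\infty$ shows that
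\begin{equation}\label{eq:jet}
\phi_j\in\tfrac1{j!}\,\xi_{X_0}^jv_a+V_a^{\le j-1}.
\end{equation}
By~\eqref{eq:recover}, $\inner{v_a^*}{n\phi_j}$ is, up to sign, the $j$th elementary symmetric function of the $u_s$ of color $a$ in $X$. Since $X$ is generic, no leading terms cancel, and so
\begin{equation}\label{eq:newton}
-\val\inner{v_a^*}{n\phi_j}=\Sigma_j\qquad(0\le j\le m_a).
\end{equation}
Together with~\eqref{eq:jet}, this gives $\Pi_k\ge\Sigma_k$ for all $k$.

For the opposite inequality, let $j\le k$ be least with $\Pi_j=\Pi_k$. We may assume $j>0$, since $\Pi_0=0$. Let $\theta(v)$ be the coefficient of $t^{-\Pi_j}$ in $\inner{v_a^*}{nv}$. The form $\theta$ vanishes on $V_a^{\le j-1}$ but not on $V_a^{\le j}$. The vectors $\xi^jv_a$, for $\xi\in\mathfrak n^-$, span the quotient of these two spaces. So $\xi\mapsto\theta(\xi^jv_a)$ is a nonzero polynomial, defined over the field of coefficients of $n$. As $m$ is large, it does not vanish at $\xi_{X_0}$. Thus $\theta(\phi_j)\ne0$ by~\eqref{eq:jet}. In particular $j\le m_a$, and~\eqref{eq:newton} gives $\Pi_k=\Pi_j\le\Sigma_j\le\Sigma_k$.
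\end{proof}

\begin{ex}
In type $A_3$, apply $f_2,f_3,f_1,f_2$ in this order. The result has $\nu^{(2)}=(1,1)$, and
\[
n(c)=\mathsf x_2(c_4/t)\,\mathsf x_1(c_3)\,\mathsf x_3(c_2)\,\mathsf x_2(c_1/t).
\]
The first two rows of this matrix are $(1,\,c_3,\,c_1c_3/t,\,0)$ and $(0,\,1,\,(c_1+c_4)/t,\,c_2c_4/t)$. Their minors in columns $13$, $14$, $23$, and $24$ have PBW degree $1$, and each has a simple pole. The minor in columns $34$ is $c_1c_2c_3c_4/t^2$. So $\Pi^{(2)}_1=1$ and $\Pi^{(2)}_2=2$.
\end{ex}

\begin{ex}
Let $G=\mathrm{SL}_d$, and view $L=[n]$ as the lattice $n\OO^d$ in $\KK^a\oplus\KK^{d-a}$. Let $(n_1\ n_2)$ be the first $a$ rows of $n$, where $n_1$ is square. Then $\Pi_k^{(a)}$ is the greatest pole order of a minor of $n_1^{-1}n_2$ of size at most $k$. By the Smith normal form, for general $L\in Z(\nu,J)$ the partition $\nu^{(a)}$ is the Jordan type of $t$ on
\[
L\big/\bigl((L\cap\KK^a)\oplus(L\cap\KK^{d-a})\bigr).
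\]
\end{ex}

\subsection{From rigged configurations to cycles}

Generic lifts are easy to write down: take monomials in $t$ with the exponents of Definition~\ref{def:lift} and algebraically independent coefficients. Any one of them recovers the MV cycle, with no reference to a path in the crystal graph.

\begin{thm}\label{thm:RCtoMV}
Suppose that $m$ is large, and let $X$ be any generic lift of $(\nu,J)$ of degree $m$. Then $\Gamma_X(0)=n_Xw_0B$ for a unique $n_X\in N(\KK)$, and $[n_X]\in Z(\nu,J)^\circ$.
\end{thm}

\begin{proof}
Since $m$ is large, $X\mapsto n_X$ is a rational map over $\QQ$. At a generic lift, the valuation of a nonzero polynomial over $\QQ$ in the $u_s,\rho_s$ is the least valuation of its monomials. Hence $n_X$ is defined at every generic lift. Moreover, the valuations $\val(n_X^{-1}v)$ in Theorem~\ref{thm:Kam} are the same for all generic lifts of $(\nu,J)$ of degree $m$.

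It therefore suffices to treat the lift given by Theorem~\ref{thm:MVtoRC}. For that lift, $\Gamma_X(0)=n\Gamma_{X_0}(0)$, so $n_X=n\,n_{X_0}$ with $n_{X_0}\in N(\CC)$. Thus $[n_X]=[n]$, which is a generic point of $Z(\nu,J)$.
\end{proof}

\section{Applications}\label{sec:applications}

We first consider inclusions of MV cycles. The following is immediate from Theorem~\ref{thm:PBW}, because upper bounds on $\Pi_k^{(a)}$ are closed conditions.

\begin{cor}
If $Z(\widetilde\nu,\widetilde J)\subset Z(\nu,J)$, then $\sum_{i\le k}\widetilde\nu_i^{(a)}\le\sum_{i\le k}\nu_i^{(a)}$ for all $a$ and $k$.
\end{cor}

Next, for $\gamma\in(\Lie T)(\OO)$, consider the affine Springer fiber
\[
\Gr_\gamma=\{[g]\in\Gr:\Ad(g^{-1})\gamma\in(\Lie G)(\OO)\}.
\]
The MV cycles it contains are singled out by a bound on string lengths, with no condition on the riggings.

\begin{thm}
Let $\gamma_a\in\OO$ be the value of the $a$th simple root of $G$ on $\gamma$. Then $Z(\nu,J)\subset\Gr_\gamma$ if and only if $\nu_1^{(a)}\le\val\gamma_a$ for all $a\in I$.
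\end{thm}

\begin{proof}
We have $\gamma=\sum_a\gamma_a\Lambda_a$, where the $\Lambda_a\in\Lie T$ are the fundamental coweights of $G$. For $\xi\in\Lie G$ and $n\in N(\KK)$, the element $\inner{v_a^*}{n\xi v_a}=\inner{v_a^*}{(\Ad(n)\xi)v_a}$ is a fixed nonzero multiple of the Killing form of $\Ad(n^{-1})\Lambda_a$ with $\xi$. Since $V_a^{\le1}=(\Lie G)v_a$, Theorem~\ref{thm:PBW} gives
\[
\val\bigl(\Ad(n^{-1})\Lambda_a\bigr)=-\nu_1^{(a)}
\]
at a general point $[n]$ of $Z(\nu,J)$. As $\Gr_\gamma$ is closed, this proves that the inequalities are sufficient. It also proves that they are necessary when only one $\gamma_a$ is nonzero.

We prove necessity in general by induction on the number of boxes, the empty case being clear. Let $(\nu,J)=f_a(\widetilde\nu,\widetilde J)$, and suppose $Z(\nu,J)\subset\Gr_\gamma$. By Theorem~\ref{thm:BG}, we also have $Z(\widetilde\nu,\widetilde J)\subset\Gr_\gamma$. So $\nu_1^{(b)}=\widetilde\nu_1^{(b)}\le\val\gamma_b$ for $b\ne a$, and hence $Z(\nu,J)\subset\Gr_{\gamma_b\Lambda_b}$. Subtracting these terms from $\gamma$ gives $Z(\nu,J)\subset\Gr_{\gamma_a\Lambda_a}$, so $\nu_1^{(a)}\le\val\gamma_a$.
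\end{proof}

Finally, let $d_a$ be the least $k$ with $V_a^{\le k}=V_a$. These PBW degrees were computed in all types in \cite{BBDF14}. For example, $d_a=\min(a,d-a)$ for $\mathrm{SL}_d$.

\begin{cor}
The greatest number of rows of $\nu^{(a)}$, as $(\nu,J)$ ranges over $\RC(\infty)$, is $d_a$.
\end{cor}

\begin{proof}
The upper bound follows from Theorem~\ref{thm:PBW}. For equality, let $\lambda$ be a regular dominant cocharacter of $T$. The closure of $\{[t^{-\lambda}kt^\lambda]:k\in N(\OO)\}$ is a translate of a spherical Schubert variety, and it is an MV cycle. Let $\omega$ be the highest weight of $V_a$. For $v\in V_a$ of weight $\mu$, we have
\[
\inner{v_a^*}{t^{-\lambda}kt^\lambda v}=t^{-\inner{\omega-\mu}{\lambda}}\inner{v_a^*}{kv}.
\]
For general $k$, the lowest weight vector therefore gives a strictly higher pole than any other weight vector. This vector generates $V_a$ under $N$, so it does not lie in the $B$-submodule $V_a^{\le d_a-1}$. Hence $\Pi^{(a)}_{d_a}>\Pi^{(a)}_{d_a-1}$ at a general point, and $\nu^{(a)}$ has $d_a$ rows.
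\end{proof}

\begin{prob}
Theorem~\ref{thm:lift} holds for every generalized Cartan matrix, but the results of Section~\ref{sec:MV} are proved here only in finite type. Both the elements $n(c)$ and the PBW filtration exist for Kac--Moody groups. Does the formula of Theorem~\ref{thm:PBW} hold for them?
\end{prob}

\end{document}
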